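\documentclass[twoside,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Curves compute the log conductor in rank 1]{A short proof that curves compute the log conductor in rank 1}
\author{Claude}
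\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of I. Barrientos that the log Swan conductor of a rank 1 character along a divisor is the supremum of its conductors on curves, each divided by the intersection multiplicity. An elementary inequality reduces the problem to one coordinate of a Witt vector, and two terms of a Laurent expansion then suffice. The same method gives the local form of the theorem and the rank 1 case of an expectation of H. Esnault and M. Kerz.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In characteristic $p>0$, the wild ramification of a covering $y^p-y=f$ is measured by the pole order of $f$, once $f$ has been changed by some $h^p-h$ to make this order as small as possible. On a variety, one can minimize along a divisor, or first restrict to a curve and minimize there. The answers may differ, because a leading coefficient that is not a $p$th power on the divisor becomes one at every closed point. However, on suitable curves tangent to the divisor the loss stays bounded while the pole order grows.

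More formally, J.-L. Brylinski \cite{bry} and K. Kato \cite{kat} attached a conductor to each character of a discrete valuation field, with no hypothesis on the residue field. It is the rank 1 case of the log conductor of A. Abbes and T. Saito \cite{as}. The study of ramification through curves goes back to P. Deligne and G. Laumon \cite{lau}, and H. Esnault and M. Kerz \cite{ek} expected the two points of view to give the same bounds.

I. Barrientos \cite{bar} proved this in rank 1 on smooth varieties, by a computation with Witt vectors. H. Hu \cite{hu} extended the result to all ranks, using tame covers and the non-log theory of Abbes and Saito. K. Kato, I. Leal and T. Saito \cite[4.3.13]{kls} proved the rank 1 formula for regular schemes of finite type over $\Z$, as an application of their refined Swan conductor mod $p$.

The purpose of this article is to give a simpler proof of Barrientos' theorem, stated below as Theorem \ref{B1}. The main tool is Lemma \ref{key}, which bounds the conductor of a Witt vector from below by the Artin-Schreier conductor of one coordinate. We apply it twice, on the divisor and on a curve. Beyond basic commutative algebra, we use only the Artin-Schreier-Witt isomorphism and two formal properties of Witt addition.

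The proof consists of \S\ref{background} and \S\S\ref{local}--\ref{proofB1}. The other two results of \cite{bar} on restriction to curves are then recovered in Theorems \ref{tangent} and \ref{A1}.

\section{Conjectures A and B}

Throughout, $k$ is a perfect field of characteristic $p>0$. Let $X/k$ be a normal variety and $U\subset X$ a smooth open subvariety whose complement $E$ is the support of an effective Cartier divisor. Write $Z_1(X,E)$ for the set of integral closed curves $C\subset X$ not contained in $E$. For such a curve, $\phi:C^N\to X$ is the map from its normalization and $C_\infty=\phi^{-1}(E)$. The multiplicity of a divisor at a point $z$ is denoted by $m_z$.

\subsection{Statements}
For a smooth $\ell$-adic sheaf $\mathcal F$ on $U$, the expectation of Esnault and Kerz takes two forms in \cite[\S2]{bar}.

\begin{conjA}
An effective Cartier divisor $D$ supported in $E$ satisfies $\Sw_z(\mathcal F|_C)\le m_z(\phi^*D)$ for all $C\in Z_1(X,E)$ and $z\in C_\infty$ if and only if, on every model of $U$ over $X$ with simple normal crossings boundary, the pull-back of $D$ bounds the log conductors of $\mathcal F$.
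\end{conjA}

\begin{conjB}
If $E$ is an integral Cartier divisor, the log conductor of $\mathcal F$ along $E$ is the supremum of the ratios $\Sw_z(\mathcal F|_C)/m_z(\phi^*E)$.
\end{conjB}

Following \cite{bar}, we call the rank 1 results on smooth $X$ Theorems A1 and B1. In Theorem B1 the point $z$ lies over the smooth locus of the divisor. Example \ref{cusp} shows that this condition cannot be dropped.

\subsection{Remarks on earlier proofs}
From \cite{bar} we take the use of tangent curves $t=w^e$, and the idea of looking at the first coordinate of a Witt vector that accounts for the conductor. The proof given there works in the completion at a fixed point, builds curves from a system of weights, argues by induction on the length of the vector with a case analysis at the last coordinate, and finally returns to $X$. Here Lemma \ref{key} replaces the induction and the case analysis. A general choice of the point removes the weights, and the curves lie on $X$ from the outset. Weights, chosen lexicographically as in \cite{bar}, appear only in the complement \S\ref{prescribed}.

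Lemma \ref{AS} is standard. Corollary \ref{best} is known: it is contained in Leal's criterion for `best' Witt vectors \cite[Thm.~2.7]{leal}, which is proved with the differential $\sum f_i^{p^{n-i}-1}df_i$ and the Cartier operator. A best vector may cease to be best on a curve, and the usual way to follow the resulting drop is S. Matsuda's refinement of the refined Swan conductor \cite{mat}, \cite[\S2]{leal}. Lemma \ref{key} holds for every vector, so we need none of these tools. Our argument does not address the higher rank of \cite{hu} or the mixed characteristic of \cite{kls}.

\section{Background}\label{background}

In this section $K$ is a henselian discrete valuation field of characteristic $p$, with normalized valuation $v$. The pole order of $f\in K$ is $\pol(f)=\max\{0,-v(f)\}$.

\subsection{Conductor for discrete valuation fields}
For $\vf=(f_0,\dots,f_n)\in W_{n+1}(K)$ put
$$\mu_i(\vf)=\max_{0\le j\le i}p^{n-j}\pol(f_j)\quad(0\le i\le n),\qquad \mu_{-1}=0,\qquad \mu=\mu_n.$$
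The Brylinski-Kato filtration is given by the conditions $\mu\le m$.

Let $F$ be the Frobenius, which raises each coordinate to the $p$th power, and let $\wp=F-1$. For every $\mathbb F_p$-algebra $R$, Artin-Schreier-Witt theory gives an isomorphism, functorial in $R$,
$$\delta:W_{n+1}(R)/\wp W_{n+1}(R)\longrightarrow H^1(\Spec R,\Z/p^{n+1}).$$
For $R=K$ these groups form an increasing family whose union is the $p$-primary part of $H^1(K,\Q/\Z)$. Placing a zero in front of a vector changes neither $\delta$ nor $\mu$.

\begin{defn}\label{cond}
The log conductor $\Sw(\chi)$ of $\chi\in H^1(K,\Q/\Z)$ is the least value of $\mu(\vf)$, over the Witt vectors $\vf$ of any length such that $\delta(\vf)$ is the $p$-primary part of $\chi$.
\end{defn}

The theorems of \cite{bar} are stated with this definition. It gives the classical Swan conductor when the residue field is perfect \cite{bry}, \cite{kat}, and the Abbes-Saito log conductor in general \cite{as}. We do not use either comparison.

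We need two properties of Witt addition (see \cite[II, \S6]{ser}).
\begin{itemize}
\item[(W1)] The $j$th coordinate of $\va\pm\vb$ is a polynomial over $\Z$ in the $a_l,b_l$ with $l\le j$. It is homogeneous of weight $p^j$ when $a_l$ and $b_l$ have weight $p^l$.
\item[(W2)] If $b_0=\dots=b_{i-1}=0$, then $\va\pm\vb$ begins with $(a_0,\dots,a_{i-1},a_i\pm b_i)$.
\end{itemize}
Property (W1) gives the first of the relations
\begin{equation}\label{ultra}
\mu_i(\va\pm\vb)\le\max\{\mu_i(\va),\mu_i(\vb)\},\qquad \mu_i(\wp\va)=p\,\mu_i(\va).
\end{equation}
The second follows from the first, since $\mu_i(F\va)=p\,\mu_i(\va)$.

\subsection{Witt vectors and their coordinates}
For $f\in K$ put
$$s(f)=\min_{h\in K}\pol(f-\wp h).$$
We say that $f$ is \emph{reduced} if $s(f)=\pol(f)$.

\begin{lem}\label{AS}
Let $f=u/t^m$, where $t$ is a uniformizer, $u$ is a unit and $m>0$.
\begin{itemize}
\item[(i)] The element $f$ fails to be reduced if and only if $p\mid m$ and the residue class $\bar u$ is a $p$th power.
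\item[(ii)] Suppose that the completion of $K$ is $k'((w))$ with $k'$ perfect, and that $-r$ is the lowest exponent prime to $p$ in the expansion of $f$. If $pr>m$, then $s(f)=r$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Subtracting $\wp h$ lowers the pole order exactly when $\wp h$ and $f$ have the same leading term. This forces $h$ to have a pole, and then the leading term of $\wp h$ is that of $h^p$.

(ii) Since $\pol(f-\wp h)$ depends only on $h$ modulo the valuation ring, we may assume that $K$ is complete. The terms of $f$ below $w^{-r}$ add up to some $h^p$ with $\pol(h)\le m/p<r$. Then $f-\wp h$ has pole order $r$, and it is reduced by (i).
\end{proof}

The next lemma is the main step.

\begin{lem}\label{key}
For every $\vf\in W_{n+1}(K)$ and $0\le i\le n$,
$$p^{n-i}s(f_i)\le\max\{\Sw(\delta\vf),\ \mu_{i-1}(\vf)\}.$$
\end{lem}

\begin{proof}
Let $M$ be the right-hand side. Placing zeros in front of $\vf$, and shifting $n$ and $i$ accordingly, changes neither side. So we may assume that $\vf=\vg+\wp\vh$ in $W_{n+1}(K)$ with $\mu(\vg)\le M$. Let $\vf'$ and $\vh'$ be obtained from $\vf$ and $\vh$ by setting the coordinates of index $\ge i$ to zero. By (W2), the vector
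$$(\vf-\vf')-\wp(\vh-\vh')=\vg-\vf'+\wp\vh'$$
begins with $(0,\dots,0,f_i-\wp h_i)$. By \eqref{ultra}, it is therefore enough to check that $\mu_i\le M$ on each of the three terms on the right. This holds for $\vg$ and $\vf'$ by construction, and
\[
\mu_i(\wp\vh')=p\,\mu_{i-1}(\vh)=\mu_{i-1}(\wp\vh)=\mu_{i-1}(\vf-\vg)\le M.\qedhere
\]
\end{proof}

If $N=\mu(\vf)>0$, the \emph{leading index} of $\vf$ is the least $i$ with $p^{n-i}\pol(f_i)=N$. It satisfies $\mu_{i-1}(\vf)\le N-1$.

\begin{coro}\label{best}
If all coordinates of $\vf$ are reduced, then $\Sw(\delta\vf)=\mu(\vf)$.
\end{coro}

\begin{proof}
Put $N=\mu(\vf)$, so that $\Sw(\delta\vf)\le N$. If $N>0$, Lemma \ref{key} at the leading index gives $N\le\max\{\Sw(\delta\vf),N-1\}$.
\end{proof}

\section{Conductors on varieties}

Keep the notation of \S2 and let $\chi\in H^1(U,\Q/\Z)$. For a generic point $\xi$ of $E$, we write $\Sw_\xi(\chi)_{\log}$ for the conductor of $\chi$ over the fraction field of $\co_{X,\xi}^h$. A function is \emph{reduced at $\xi$} if it is reduced in this field. For $C\in Z_1(X,E)$ and $z\in C_\infty$, we write $\Sw_z(\chi|_C)$ for the conductor over the fraction field of $\co_{C^N,z}^h$. The quantities $s$ and $\mu_i$ of a restriction to $C$ are computed in the latter field.

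\subsection{Examples}
These two examples are not used in the proofs. Lemma \ref{key} with $n=0$ shows that $\Sw(\delta f)=s(f)$ for vectors of length one.

\begin{exa}
Let $X=\Spec k[t,w]$, $E=V(t)$ and $f=(1+w)/t^p$. This function is reduced at $\xi$, so the conductor is $p$. On the curve $t=w^e$ with $e\ge2$ it becomes $w^{-ep}+w^{1-ep}$, which is no longer reduced. By Lemma \ref{AS}(ii) the conductor on the curve is $ep-1$, and $(ep-1)/e$ tends to $p$.
\end{exa}

\begin{exa}\label{cusp}
Let $X=\Spec k[w,y]$, $t=y^p-w^{p+1}$, $E=V(t)$ and $f=w/t^p$. Since
$$f-\wp\Bigl(\frac{y}{wt}\Bigr)=\frac{y}{wt}-\frac1{w^pt^{p-1}},$$
the conductor at $\xi$ is at most $p-1$. The line $y=0$ meets $E$ at its singular point with multiplicity $p+1$, and on this line $f=-w^{1-p(p+1)}$. The ratio in Conjecture B is thus $p-\frac1{p+1}>p-1$.
\end{exa}

\section{Theorem B1}

\begin{thm}[{\cite[Thm.~5.1]{bar}}]\label{B1}
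Let $X/k$ be a smooth variety, $D\subset X$ an integral divisor with generic point $\xi$, and $U=X\setminus D$. For every $\chi\in H^1(U,\Q/\Z)$,
$$\sup_{C,z}\frac{\Sw_z(\chi|_C)}{m_z(\phi^*D)}=\Sw_\xi(\chi)_{\log},$$
where $C$ runs through $Z_1(X,D)$ and $z$ through the points of $C_\infty$ over the smooth locus $D^{\mathrm{sm}}$.
\end{thm}

We choose a Witt vector in \S\ref{local}, choose curves for one of its coordinates in \S\ref{ascase}, and conclude in \S\ref{proofB1}.

\subsection{Local setting}\label{local}
Let $\Spec A\subset X$ be an affine open subset on which $D$ is non-empty, smooth, and defined by one equation $t$. Such subsets cover $D^{\mathrm{sm}}$, which is non-empty because $k$ is perfect. Put $R=A[1/t]$.

\begin{lem}\label{rep}
Every class in $W_{n+1}(R)/\wp W_{n+1}(R)$ contains a vector whose coordinates are all reduced at $\xi$.
\end{lem}

\begin{proof}
Suppose that $f\in R$ is not reduced. By Lemma \ref{AS}(i), $f=u/t^m$ with $u\in A$, where $m=\pol(f)>0$ is divisible by $p$ and $\bar u$ has a $p$th root in the fraction field of $A/tA$. As $A/tA$ is normal, this root is the class of some $b\in A$. Then $f-\wp(b/t^{m/p})$ has smaller pole order. Hence every $f\in R$ becomes reduced after subtracting $\wp h$ for a suitable $h\in R$.

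By (W2), subtracting $\wp(0,\dots,0,h,0,\dots,0)$ from a vector $\vf$, with $h$ in position $i$, replaces $f_i$ by $f_i-\wp h$ and keeps the earlier coordinates. Do this for $i=0,\dots,n$ in turn.
\end{proof}

\subsection{The Artin-Schreier case}\label{ascase}

\begin{lem}\label{curves}
Assume $d=\dim X\ge2$, and let $f\in R$ be reduced at $\xi$ with pole order $m>0$. There is a closed point $x\in D\cap\Spec A$ and, for each $e\ge2$ prime to $p$, a curve $C_e\in Z_1(X,D)$ passing through $x$ and regular there, such that at $x$
$$m_x(\phi^*D)=e\qquad\text{and}\qquad s(f|_{C_e})\ge em-1.$$
\end{lem}

\begin{proof}
Write $f=u/t^m$ and let $\bar u\ne0$ be the restriction of $u\in A$ to $D$. If $p\nmid m$, choose $x$ with $\bar u(x)\neq0$. If $p\mid m$, then $\bar u$ is not a $p$th power in $k(D)$, by Lemma \ref{AS}(i). Since $k$ is perfect, this means that $d\bar u\ne0$, and we choose $x$ where $d\bar u$ does not vanish.

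Extend $t$ to a regular system of parameters $t,t_2,\dots,t_d$ of $\co_{X,x}$, and expand $\bar u$ in $k(x)[[t_2,\dots,t_d]]$. If $p\mid m$, its linear part is non-zero, and we number the parameters so that $t_2$ occurs in it. Let $C_e$ be the closure in $X$ of
$$V(t-t_2^e,\ t_3,\dots,t_d)\subset\Spec\co_{X,x}.$$
This curve is regular at $x$ with uniformizer $w=t_2$. On it we have $t=w^e$ and
$$f|_{C_e}=c_0w^{-em}+c_1w^{1-em}+\cdots\in k(x)((w)).$$
If $p\nmid m$, then $c_0\ne0$ and $p\nmid em$. If $p\mid m$, then $c_1\ne0$ and $p(em-1)>em$. By Lemma \ref{AS}(ii), $s(f|_{C_e})$ equals $em$ in the first case and $em-1$ in the second.
\end{proof}

\subsection{Proof of Theorem \ref{B1}}\label{proofB1}
\begin{proof}
We may assume that $\chi$ is killed by $p^{n+1}$. Put $N=\Sw_\xi(\chi)_{\log}$ and take any $\Spec A$ as in \S\ref{local}. By Lemma \ref{rep}, $\chi$ is represented over $R$ by a vector $\vf$ with reduced coordinates, and $\mu(\vf)=N$ by Corollary \ref{best}.

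Let $z\in C_\infty$ lie over $\Spec A$, and put $e=m_z(\phi^*D)$. Each coordinate $f_l$ belongs to $t^{-\pol(f_l)}A$, and $t$ has valuation $e$ at $z$. Therefore
\begin{equation}\label{pull}
\mu_j(\vf|_C)\le e\,\mu_j(\vf)\qquad(-1\le j\le n).
\end{equation}
For $j=n$ this gives $\Sw_z(\chi|_C)\le eN$. Hence the supremum is at most $N$.

For the reverse inequality we may assume that $N>0$, and that $\dim X\ge2$, since otherwise we can take $C=X$. Let $i$ be the leading index of $\vf$, and let $C_e$ be the curves of Lemma \ref{curves} for the function $f_i$. Lemma \ref{key} for $\vf|_{C_e}$, together with \eqref{pull} for $j=i-1$, gives
\begin{equation}\label{final}
eN-p^{n-i}\ \le\ p^{n-i}s(f_i|_{C_e})\ \le\ \max\{\Sw_x(\chi|_{C_e}),\ eN-e\}.
\end{equation}
When $e>p^n$, the left-hand side exceeds $eN-e$. Thus
$$\frac{\Sw_x(\chi|_{C_e})}{e}\ge N-\frac{p^n}{e},$$
and we let $e$ tend to infinity.
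\end{proof}

\subsection{Curves through a prescribed point}\label{prescribed}
The Local Tangent Theorem of \cite{bar} says that one can also fix the point in advance, even for a character given only on its formal neighborhood. Only the choice of curves changes.

\begin{thm}[{cf. \cite[Thm.~5.2]{bar}}]\label{tangent}
Assume $d=\dim X\ge2$, and let $x$ be any closed point of $D^{\mathrm{sm}}$. Let $A$ be $\co_{X,x}$ or its completion, and let $t\in A$ define $D$. Let $\chi\in H^1(\Spec A[1/t],\Q/\Z)$ have conductor $N$ at $(t)$. Then there are regular curves $C_e\subset\Spec A$, for infinitely many $e$, such that $m_x(\phi^*D)=e$ and $\Sw_x(\chi|_{C_e})/e\to N$.
\end{thm}

\begin{proof}
Lemma \ref{rep} and \eqref{pull} hold for this ring $A$, with the same proofs. Take a regular system of parameters $t_1=t,t_2,\dots,t_d$. For positive integers $e_1=e,e_2,\dots,e_d$ with $e_d=1$, the equations $t_j=t_d^{e_j}$ define a regular curve $C_e$ meeting $D$ with multiplicity $e$. If $N=0$, any such curves will do. Otherwise, by the argument of \eqref{final}, it suffices to arrange that $s(f|_{C_e})=em-c$ with $c$ independent of $e$, for a given reduced $f=u/t^m$ of pole order $m>0$.

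Expand $f$ in $k(x)[[t_1,\dots,t_d]][1/t_1]$, and let $S$ be the set of exponents outside $p\Z^d$ that occur. Some element of $S$ has first entry $-m$. This is clear if $p\nmid m$. If $p\mid m$, then $\bar u$ is not a $p$th power, so one of its partial derivatives is non-zero. The lexicographically least $\alpha\in S$ therefore has $\alpha_1=-m$.

Since $\alpha\notin p\Z^d$, we can fix classes of $e_1,\dots,e_{d-1}$ modulo $p$ for which $p\nmid\sum_{j=1}^d e_j\alpha_j$. Choose $e_{d-1},\dots,e_1$ successively in these classes with $e_j>\sum_{l>j}e_l\alpha_l$. If $\beta\in S$ first differs from $\alpha$ in position $j$, then
$$\sum_l e_l(\beta_l-\alpha_l)\ge e_j-\sum_{l>j}e_l\alpha_l>0.$$
So the lowest exponent prime to $p$ in $f|_{C_e}$ is $c-em$, where $c=\sum_{l\ge2}e_l\alpha_l$. Keep $e_2,\dots,e_d$ fixed and let $e$ grow in its class. For large $e$, Lemma \ref{AS}(ii) gives $s(f|_{C_e})=em-c$.
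\end{proof}

\section{Theorem A1}

The following result is \cite[Thm.~6.1]{bar} when $E$ is smooth. With crossings allowed, it is a rank 1 case of the main theorem of \cite{hu}.

\begin{thm}\label{A1}
Let $X/k$ be a smooth variety, $E\subset X$ a simple normal crossings divisor, and $D$ an effective divisor supported in $E$. For $\chi\in H^1(X\setminus E,\Q/\Z)$, the two conditions below are equivalent.
\begin{itemize}
\item[(i)] $\Sw_z(\chi|_C)\le m_z(\phi^*D)$ for all $C\in Z_1(X,E)$ and $z\in C_\infty$.
\item[(ii)] $\Sw_\xi(\chi)_{\log}\le m_\xi(D)$ for every generic point $\xi$ of $E$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{A1}}
\begin{proof}
(i)$\Rightarrow$(ii): Remove from $X$ the components of $E$ that do not contain $\xi$, and apply Theorem \ref{B1}.

(ii)$\Rightarrow$(i): We may assume that $\chi$ is killed by $p^{n+1}$. Let $E_1,\dots,E_r$ be the components of $E$ through $\phi(z)$, with generic points $\xi_1,\dots,\xi_r$. Choose an affine neighborhood $\Spec A$ of $\phi(z)$ that meets no other component and on which $E_j=V(t_j)$. Put $R=A[1/(t_1\cdots t_r)]$.

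We first check that Lemma \ref{rep} holds at all the $\xi_j$ simultaneously. Let $f\in R$ have pole order $m_j$ at $\xi_j$, and suppose that it is not reduced at $\xi_1$, say. Then $p\mid m_1$ and $(t_1^{m_1}f)|_{E_1}=\gamma^p$ for some $\gamma\in k(E_1)$. The function $t_2\cdots t_r$ has reduced divisor on the smooth variety $\Spec A/t_1A$, so $\gamma\prod_{j>1}t_j^{\lfloor m_j/p\rfloor}$ is regular there. Lift it to $b\in A$ and put $h=b/\prod_{j\ge1}t_j^{\lfloor m_j/p\rfloor}$. Passing from $f$ to $f-\wp h$ lowers $m_1$ and raises no other $m_j$. This process terminates, and we treat the coordinates of a Witt vector in turn as before.

Thus $\chi$ is represented over $R$ by a vector $\vf$ whose coordinates are reduced at every $\xi_j$. By Corollary \ref{best} and (ii),
$$f_i^{\,p^{n-i}}\prod_jt_j^{m_{\xi_j}(D)}\in A\qquad(0\le i\le n).$$
Taking valuations at $z$ gives $\Sw_z(\chi|_C)\le\mu(\vf|_C)\le m_z(\phi^*D)$.
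\end{proof}

\end{document}
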